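\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Optimal Local Stability in the Inverse Steklov Problem for Radial Schr\"odinger Operators and H\"older Stability in the Calder\'on Problem for Analytic Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal local stability exponents in the inverse Steklov and Calder\'on problems for radial Schr\"odinger operators whose amplitude functions differ by an exponential series. For this class, Daud\'e, Kamran and Nicoleau obtained a H\"older exponent at most $\frac12$, under a sign condition on the coefficients. With the sign condition, the exact modulus is $\e\sqrt{\log(1/\e)}$. Without it, the critical exponent is a harmonic measure, and it always exceeds $\frac12$. We then drop the radial symmetry. On any bounded Lipschitz domain in dimension $d\geq3$, we prove H\"older stability for bounded potentials whose difference is real-analytic up to the boundary. This improves the sub-H\"older estimate of Liimatainen, Salo and Trad for periodic analytic differences. The main tools are: i) a Jacobi generating function, which turns the moment problem into analytic continuation across a ring, and ii) an averaged estimate for complex geometrical optics solutions, applied at all scales near the boundary.
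\end{abstract}

\tableofcontents

\section{Introduction}

The determination of a potential from its Dirichlet-to-Neumann (DN) map is logarithmically stable \cite{Ale}, and no better in classes of finite smoothness \cite{Man}. Logarithmic estimates for the inverse Steklov problem on warped balls were proved in \cite{DKN1}. In \cite{DKN2}, Daud\'e, Kamran and Nicoleau found an infinite-dimensional family of radial potentials for which the stability is of H\"older type. They noted that the family is quite special, and that going beyond it might call for other methods.

\vskip .1in
\noindent We have two goals. The first is to obtain the optimal form of their theorem, with and without its sign condition. The second is to prove H\"older stability with no symmetry, under a hypothesis made directly on the difference of the potentials.

\vskip .1in
\noindent We begin with the radial setting of \cite{DKN2}. Let $q(r)$ be a real potential on the unit ball of $\R^d$, $d\geq 3$, and assume that $Q(x)=e^{-2x}q(e^{-x})$ belongs to $L^2(0,\infty)$. Let $M$ be the Weyl-Titchmarsh function of $-\frac{d^2}{dx^2}+Q$ on the half-line. On spherical harmonics of degree $k$, the DN map $\Lambda_q$ is multiplication by the Steklov eigenvalue
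\begin{equation}\label{Stek}
\sigma_k=-\frac{d-2}{2}-M(-\kappa_k^2)\,,\qquad \kappa_k=k+\frac{d-2}{2}\,,\quad k\geq0\,.
\end{equation}
Simon's amplitude function $A$ is characterized by the identity
\begin{equation}\label{Amp}
M(-\kappa^2)=-\kappa-\int_0^\infty A(\alpha)e^{-2\kappa\alpha}\,d\alpha
\end{equation}
for large $\kappa$, see \cite{Si,AMR}. Given two radial potentials, we write $\e$ for the supremum over $k$ of the absolute difference of their Steklov eigenvalues.

\vskip .1in
\noindent Fix $\delta\geq3-d$ and put $\mu_j=2j+d-3+2\delta$. For a real sequence $c=(c_j)_{j\geq0}$ and $R>1$, let
\[
\Sigma_c(\alpha)=\sum_{j\geq0}c_je^{-\mu_j\alpha}\,,\qquad \|c\|_R=\sum_{j\geq0}|c_j|R^{2j}\,.
\]
Theorem 1.1 of \cite{DKN2} has two parts. The first, which we shall use, says that if $c_j\leq0$ for all $j$ and $\|c\|_R<\infty$ for some $R>1$, then $A+\Sigma_c$ is the amplitude of a potential $\tilde Q\in L^2(0,\infty)$. We denote by $\cC_Q(R,K)$ the set of these potentials with $\|c\|_R\leq K$. The second part is the estimate
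\begin{equation}\label{old}
\|\tilde Q-Q\|_{L^2(0,T)}\leq C_T\,\e^\theta\,,\qquad \theta=\frac12\min\Big(1,\frac{\log R}{\log(9M_0/2)}\Big)\,,
\end{equation}
where $M_0=\max\{2,4(d-3+\delta)+1\}$ and $R$ is the radius of convergence of $\sum c_jt^{2j}$. This compares $\tilde Q$ with the base point $Q$ only. To compare two members of $\cC_Q(R,K)$, one must allow coefficients of both signs.

\vskip .1in
\noindent The critical exponent for that problem is defined as follows. Let
\[
z(t)=\frac{(1+t)^2}{4t}\,,\qquad E=\{|t|\leq1:\ |z(t)|\geq1\}\,,\qquad \cD=\{|t|\leq 1\}\cup\{|z(t)|<R^2\}\,,
\]
with $0\in E$. Then $\cD\setminus E$ is a ring domain. Let $\omega$ be the continuous function on $\overline{\cD}$ which equals $1$ on $E$, vanishes on $\partial\cD$ and is harmonic in the ring. We set
\begin{equation}\label{thetastar}
\theta_*(R,T)=\min_{|\psi|\leq\psi_T}\omega(e^{i\psi})\,,\qquad \psi_T=2\arccos(e^{-T})\,.
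\end{equation}

\begin{thm}\label{Main1}
Let $d\geq3$, $\delta\geq3-d$, $R>1$ and $K,T>0$.
\begin{itemize}
\item[i)] Let $Q_1,Q_2\in L^2(0,\infty)$ satisfy $\|Q_i\|_{L^1(0,T)}\leq K$, and assume that $A_1-A_2=\Sigma_c$ for a real sequence with $\|c\|_R\leq K$. Then for every $0<\theta<\theta_*(R,T)$,
\begin{equation}\label{new}
\|Q_1-Q_2\|_{L^2(0,T)}\leq C\,\e^\theta\,,
\end{equation}
where $C$ depends only on $d,\delta,R,K,T,\theta$. The same estimate holds for all $Q_1,Q_2\in\cC_Q(R,K)$, with $C$ depending also on $Q$.
\item[ii)] For every $Q\in L^2(0,\infty)$ and every $\theta>\theta_*(R,T)$, there is no constant $C$ such that (\ref{new}) holds for all $Q_1,Q_2\in\cC_Q(R,K)$.
\item[iii)] We have
\[
\frac12<\theta_*(R,T)<1\,,\qquad \theta_*(R,T)\geq\frac{\arccosh R}{\arccosh R+\log(1+\sqrt2)}\,.
\]
\end{itemize}
\end{thm}

\noindent Thus the critical exponent does not depend on $d$, $\delta$ or $Q$, and it tends to $1$ as $R\to\infty$. Under the exact hypotheses of (\ref{old}) there is no cancellation, and an elementary argument gives more.

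\begin{thm}\label{Main2}
Let $Q\in L^2(0,\infty)$, $R>1$ and $K,T>0$. There is a constant $C$ such that for all $\tilde Q\in\cC_Q(R,K)$,
\[
\|\tilde Q-Q\|_{L^1(0,T)}\leq C\e\,,\qquad \|\tilde Q-Q\|_{L^2(0,T)}\leq C\e\sqrt{\log(2+1/\e)}\,.
\]
Both bounds are attained, up to constants, along a sequence for which $\e\to0$.
\end{thm}

\noindent In particular, (\ref{old}) holds with every $\theta<1$, and not with $\theta=1$. The Calder\'on problem inherits these results.

\begin{coro}\label{Cor}
Theorems \ref{Main1} and \ref{Main2} remain true when $\e$ is replaced by the norm in $B(L^2(S^{d-1}))$ of the difference of the DN maps, and the $L^2(0,T)$ norm by the norm in $L^2((e^{-T},1),r^3dr)$ of the difference of the original potentials.
\end{coro}

\noindent The hypothesis of Theorem \ref{Main1} is an analyticity condition on the difference of the amplitudes. Our last result shows that analyticity of the difference of the potentials also gives H\"older stability, on the whole domain and without symmetry.

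\begin{thm}\label{Main3}
Let $\Omega\subset\R^d$, $d\geq3$, be a bounded Lipschitz domain and let $K,r_0>0$. There exist $C>0$ and $\theta\in(0,1)$, depending only on $\Omega,K,r_0$, with the following property. Let $\|q_1\|_{L^\infty(\Omega)},\|q_2\|_{L^\infty(\Omega)}\leq K$, and assume that $0$ is not a Dirichlet eigenvalue of $-\triangle+q_i$, $i=1,2$. If $q_1-q_2$ extends to a holomorphic function bounded by $K$ on $\{x\in\C^d:\dist(x,\Omega)<r_0\}$, then
\[
\|q_1-q_2\|_{L^\infty(\Omega)}\leq C\,\|\Lambda_{q_1}-\Lambda_{q_2}\|_{H^{1/2}\to H^{-1/2}}^{\theta}\,.
\]
If instead $q_1-q_2$ is a polynomial of degree at most $N$, then
\[
\|q_1-q_2\|_{L^2(\Omega)}\leq Ce^{CN}\|\Lambda_{q_1}-\Lambda_{q_2}\|_{H^{1/2}\to H^{-1/2}}\,,\qquad C=C(\Omega,K)\,.
\]
\end{thm}

\begin{rem}
The closest result to Theorem \ref{Main3} that we know is due to Liimatainen, Salo and Trad \cite{LST}. For a periodic analytic difference on a cube, they bound its low Fourier coefficients by $C\exp(-c|\log\e|^{2/d})$, where $\e$ is the $L^2$ operator norm of $\Lambda_{q_1}-\Lambda_{q_2}$. They obtain a H\"older bound when the Fourier coefficients decay like $e^{-c|k|^{d/2}}$, and they leave the non-periodic case to future work. Other related results are H\"older stability in finite-dimensional analytic families \cite{Car}, Lipschitz stability for conductivities whose difference solves an elliptic equation \cite{GHH}, and H\"older stability of the passage from the Born approximation to a radial potential \cite{DMMN}.
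\end{rem}

\begin{rem}
In Section \ref{Examples} we show that $T$ cannot be infinite in Theorems \ref{Main1} and \ref{Main2}, and that analyticity cannot be relaxed to any Gevrey class in Theorem \ref{Main3}. We do not decide whether (\ref{new}) holds at $\theta=\theta_*$, and we do not claim that the exponent in Theorem \ref{Main3} is optimal.
\end{rem}

\section{Notation and set-up of the model}

We write $X\asymp Y$ when $X/Y$ is bounded above and below by positive constants.

\subsection{The Steklov spectrum as a sequence of moments}

Assume that $A_1-A_2=\Sigma_c$ with $\|c\|_R<\infty$. By (\ref{Amp}),
\[
M_2(-\kappa^2)-M_1(-\kappa^2)=\sum_{j\geq0}\frac{c_j}{2\kappa+\mu_j}
\]
for large $\kappa$. Both sides are meromorphic for $\mathrm{Re}\,\kappa>0$, so the identity holds there. Put
\[
a=d-\frac52+\delta\geq\frac12\,,\qquad g(s)=\sum_{j\geq0}c_js^j\,,\qquad m_k=\int_0^1g(s)s^{k+a-1}\,ds\,.
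\]
Since $2\kappa_k+\mu_j=2(k+j+a)$, formula (\ref{Stek}) gives
\begin{equation}\label{mom}
\sigma_k^{(1)}-\sigma_k^{(2)}=\frac12\sum_{j\geq0}\frac{c_j}{k+j+a}=\frac{m_k}{2}\,.
\end{equation}
If $-\kappa_k^2$ is a pole of $M_1$ and $M_2$, we take this as the definition of the difference. Moreover $\Sigma_c(\alpha)=e^{-\mu_0\alpha}g(e^{-2\alpha})$, so that
\begin{equation}\label{norms}
\|\Sigma_c\|_{L^2(0,T)}\asymp\|g\|_{L^2(s_T,1)}\,,\qquad s_T=e^{-2T}\,.
\end{equation}

\subsection{From the amplitude to the potential}

We use the following estimate of Simon. If $S(\alpha)=\int_0^\alpha(|Q_1|+|Q_2|)$, then for almost every $\alpha$,
\begin{equation}\label{Simon}
|(A_1-A_2)(\alpha)-(Q_1-Q_2)(\alpha)|\leq S(\alpha)e^{\alpha S(\alpha)}\int_0^\alpha|Q_1-Q_2|\,.
\end{equation}
This is the sum over $n\geq2$ of \cite[(2.8)]{Si}. It applies to $L^2$ potentials because $A$ on $[0,\alpha]$ depends only on $Q$ on $[0,\alpha]$, by \cite[Theorem 3.1]{Si}.

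\begin{lemma}\label{bilip}
If $\|Q_i\|_{L^1(0,T)}\leq K$, then $\|Q_1-Q_2\|_{L^p(0,T)}\asymp\|A_1-A_2\|_{L^p(0,T)}$ for $p=1,2$, with constants depending only on $K$ and $T$. Moreover, each class $\cC_Q(R,K)$ is bounded in $L^1(0,T)$.
\end{lemma}

\begin{proof}
One inequality follows directly from (\ref{Simon}). For the other, Gronwall's lemma gives
\[
|Q_1-Q_2|(\alpha)\leq|A_1-A_2|(\alpha)+C\int_0^\alpha|A_1-A_2|\,.
\]
Now fix $Q_1$. If $\|Q_1-Q_2\|_{L^1(0,T)}\geq1$, choose $T'\leq T$ with $\|Q_1-Q_2\|_{L^1(0,T')}=1$. The inequality above, used on $(0,T')$, shows that $\|A_1-A_2\|_{L^1(0,T)}\geq\eta$ for some $\eta=\eta(Q_1,T)>0$. Hence $\|\tilde Q\|_{L^1(0,T)}$ is a locally bounded function of the amplitude in $L^1(0,T)$. The amplitudes of the elements of $\cC_Q(R,K)$ form a compact subset of $L^1(0,T)$, and the second claim follows.
\end{proof}

\section{The problem of stability for the moments}

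\subsection{Strategy and the generating function}

We have to estimate $g$ on $[s_T,1]$ in terms of $\sup_k|m_k|$. Expansions in orthogonal polynomials are a standard tool for this problem \cite{Tal,DKN1}. Rather than truncating such an expansion, we study the power series with the same coefficients, an idea which goes back to Nehari \cite{Neh}. We shall see that the moments control this series on $E$, and that $\|c\|_R$ controls it on $\cD$.

\vskip .1in
\noindent Let $P_n(s)=P_n^{(0,a-1)}(2s-1)$ be the Jacobi polynomials. They are orthogonal in $L^2((0,1),s^{a-1}ds)$, with squared norms $(2n+a)^{-1}$. By \cite[(4.4.5)]{Sz}, for $0\leq s\leq1$ and $|t|<1$,
\begin{equation}\label{G}
G(s,t):=\sum_{n\geq0}P_n(s)t^n=\frac{2^{a-1}}{\mathcal R\,(1+t+\mathcal R)^{a-1}}=(1+t)^{-a}H\Big(\frac{s}{z(t)}\Big)\,,
\end{equation}
where $\mathcal R^2=(1+t)^2-4st$ and
\[
H(w)=\frac1{\sqrt{1-w}}\Big(\frac2{1+\sqrt{1-w}}\Big)^{a-1}=\sum_{k\geq0}\beta_kw^k\,,\qquad
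\beta_k=\frac{\Gamma(2k+a)}{4^k\,k!\,\Gamma(k+a)}\asymp\frac1{\sqrt{k+1}}\,.
\]
We associate to $g$ the function
\[
\Phi(t)=\sum_{n\geq0}\phi_nt^n\,,\qquad \phi_n=\int_0^1g(s)P_n(s)s^{a-1}\,ds\,.
\]
By (\ref{G}), for $|t|<1$,
\begin{equation}\label{PhiH}
(1+t)^a\Phi(t)=\int_0^1g(s)H\Big(\frac{s}{z(t)}\Big)s^{a-1}\,ds\,.
\end{equation}
In the interior of $E$ we have $|z(t)|>1$, and therefore
\begin{equation}\label{PhiE}
(1+t)^a\Phi(t)=\sum_{k\geq0}\beta_km_k\,z(t)^{-k}\,.
\end{equation}

\noindent Next we claim that if $\|c\|_R<\infty$, then $\Phi$ extends holomorphically to $\cD$ by
\begin{equation}\label{PhiD}
\Phi(t)=\frac1{2\pi i}\oint_{\partial\cD}\Big(1+\frac1u\Big)^a\sum_{j\geq0}\frac{c_j\,z(u)^j}{(2j+a)\beta_j}\,\frac{du}{u-t}\,.
\end{equation}
The series converges uniformly, since $|z|=R^2$ on $\partial\cD$. It is thus enough to treat $g=s^j$. In that case Rodrigues' formula gives $\phi_n=0$ for $n>j$ and, for $n\leq j$,
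\[
\phi_n=\frac{j!\,\Gamma(j+a)}{(j-n)!\,\Gamma(j+n+a+1)}=\frac{4^{-j}}{(2j+a)\beta_j}\binom{2j+a}{j-n}\,.
\]
On the other hand, $4^{-j}\binom{2j+a}{j-n}$ is the coefficient of $u^n$ in the Laurent expansion for $|u|>1$ of $(1+1/u)^az(u)^j=4^{-j}u^j(1+1/u)^{2j+a}$. This proves (\ref{PhiD}).

\vskip .1in
\noindent Conversely, let $\Phi$ be holomorphic near the closed unit disc. Then it is associated to $g=\sum(2n+a)\phi_nP_n$, and
\begin{equation}\label{inv}
g(s)=\frac1{2\pi i}\oint\big(2u\Phi'(u)+a\Phi(u)\big)\,G\Big(s,\frac1u\Big)\frac{du}u\,,\qquad 0\leq s\leq1\,,
\end{equation}
where the contour is a circle of radius slightly larger than $1$.

\subsection{The harmonic measure}

Since $4|z(re^{i\psi})|=r+r^{-1}+2\cos\psi$, we have $E=\{r\leq r_-(\psi)\}$ and $\cD=\{r<r_+(\psi)\}$ for Lipschitz functions $0<r_-\leq1<r_+$. Moreover $r_-(\psi)=1$ only at $\psi=0$. In particular, for $0<\lambda<1$, the sets $\lambda E$ and $\lambda\overline\cD$ are compact subsets of the interiors of $E$ and $\cD$ respectively.

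\begin{lemma}\label{geom}
We have $\omega\geq\theta_*$ on the sector $S_T=\{re^{i\psi}:0\leq r\leq1,\ |\psi|\leq\psi_T\}$, and the bounds of Theorem \ref{Main1} iii) hold.
\end{lemma}

\begin{proof}
The function $\omega$ is superharmonic in $\cD$. For $0<\lambda<1$, the function $\omega(\lambda t)$ is superharmonic, equal to $1$ on $E$ and nonnegative on $\partial\cD$. Hence $\omega(\lambda t)\geq\omega(t)$, which proves the first claim.

We have $\theta_*<1$ because $e^{i\psi}\notin E$ for $0<\psi\leq\psi_T$. The open set $\{|z(t)|<1\}$ lies in $\cD\setminus E$ and is invariant under $t\mapsto1/t$. On its boundary, one of the points $t,1/t$ lies in $E$ and the other lies in $\cD$. So $\omega(t)+\omega(1/t)>1$ on the boundary, and hence inside. On the unit circle $\omega(1/t)=\omega(\bar t)=\omega(t)$, which gives $\theta_*>\frac12$.

Finally, $E$ contains the disc $|t|\leq(1+\sqrt2)^{-2}$ and $\cD$ contains the disc $|t|<e^{2\arccosh R}$. Comparing $\omega$ with the harmonic measure in the annulus between these two circles gives the last bound.
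\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
If $\|c\|_R\leq K$ and $0<\theta<\theta_*$, then $\sup_{[s_T,1]}|g|\leq C\,(\sup_k|m_k|)^\theta$.
\end{prop}

\begin{proof}
Let $m=\sup_k|m_k|$, so that $m\leq CK$, and fix $\lambda<1$. By (\ref{PhiE}), $|\Phi(\lambda t)|\leq C_\lambda m$ on $E$. By (\ref{PhiD}), $|\Phi(\lambda t)|\leq C_\lambda K$ on $\overline\cD$. The two-constants theorem gives $|\Phi(\lambda t)|\leq Cm^{\omega(t)}$ on $\overline\cD$. We take $\lambda$ close to $1$ and use Lemma \ref{geom} and the continuity of $\omega$. This yields $|\Phi|+|\Phi'|\leq Cm^\theta$ on a fixed neighbourhood of $S_T$.

Let $s\in[s_T,1]$, and write $s=\cos^2(\psi/2)$ with $0\leq\psi\leq\psi_T$. Then $\mathcal R^2=(1-te^{i\psi})(1-te^{-i\psi})$, so $\mathcal R$ is holomorphic and nonzero in the star-shaped domain $\{t:1/t\notin S_T\}$. The function $1+t+\mathcal R$ does not vanish there either: it equals $2$ at $t=0$, and $(1+t+\mathcal R)(1+t-\mathcal R)=4st$. Hence $G(s,1/u)$ is holomorphic for $u\notin S_T$, and locally bounded there uniformly in $s\in[s_T,1]$. We may therefore shrink the contour in (\ref{inv}) into the neighbourhood of $S_T$ found above, and the estimate follows.
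\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
If $\theta>\theta_*$, there is no constant $C$ such that $\|g\|_{L^2(s_T,1)}\leq C(\sup_k|m_k|)^\theta$ for all real $c$ with $\|c\|_R\leq K$.
\end{prop}

\begin{proof}
Choose $t_0=e^{i\psi_0}$ with $0<\psi_0\leq\psi_T$ and $\omega(t_0)=\theta_*$. Then choose $\lambda<1$, $p>2$ and $\eta>0$ such that
\begin{equation}\label{choice}
\omega(\lambda t_0)<1-\eta\,,\qquad \frac p2\,\omega(\lambda t_0)<\theta(1-\eta)\,.
\end{equation}
Let $f$ be a conformal map of $\cD\setminus E$ onto a round annulus, normalized so that $|f|=e^{-\gamma\omega}$ with $\gamma>0$ and $f(\bar t)=\overline{f(t)}$. For $N\geq1$ and $t\in\cD$, set
\[
F_N(t)=\frac1{2\pi i}\oint\frac{f(u)^N}{u-t}\,du\,,
\]
where the contour is any level curve of $\omega$ in the ring which encloses $t$. The functions $F_N$ are holomorphic in $\cD$, real on the real axis, and uniformly bounded on compact sets. Put $\e_N=e^{-\gamma(1-\eta)N}$. Moving the contour to $\{\omega=1-\eta\}$, we get
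\[
F_N=O(\e_N)\ \text{ on }E\,,\qquad F_N(\lambda t_0)=f(\lambda t_0)^N+O(\e_N)\,.
\]
Let $\Phi(t)=F_N(\lambda t)$, and define the real function $g$ by (\ref{inv}). All the constants below are independent of $N$.

\emph{The coefficients.} The function $\Phi$ is bounded on a fixed neighbourhood of $\overline\cD$. We move the contour in (\ref{inv}) to the curve $\{|u|>1,\ |z(u)|=R_1^2\}$, with $R_1$ slightly larger than $R$. On this curve $G(s,1/u)=(1+1/u)^{-a}\sum\beta_js^jz(u)^{-j}$. Hence $g=\sum c_js^j$ with $|c_j|\leq CR_1^{-2j}$, and so $\|c\|_R\leq C$.

\emph{The moments.} On $E$ we have $|\Phi|+|\Phi'|\leq C\e_N$. The map $1/z$ sends the interior of $E$ conformally onto the unit disc. So (\ref{PhiE}) gives $m_0=\Phi(0)$ and
\[
k\beta_km_k=\frac1{2\pi i}\oint_{\partial E}z(t)^k\,\frac{d}{dt}\big[(1+t)^a\Phi(t)\big]\,dt\,.
\]
The curve $\partial E$ is rectifiable and $|z|=1$ on it. Therefore $\sup_k|m_k|\leq C\e_N$.

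\emph{The size of $g$.} Let $t\to t_0$ radially in (\ref{PhiH}). The bound $|H(s/z)|\leq C|z-s|^{-1/2}$ justifies the passage to the limit. The number $z_0=z(t_0)$ lies in $[s_T,1)$, and $H(s/z_0)$ is real for $s<z_0$. Since $|g|\leq C$ on $[0,1]$, we obtain
\[
\big|\mathrm{Im}\big[(1+t_0)^a\Phi(t_0)\big]\big|\leq C\int_{z_0}^1\frac{|g(s)|}{\sqrt{s-z_0}}\,ds\leq C\|g\|_{L^p(s_T,1)}\leq C\|g\|_{L^2(s_T,1)}^{2/p}\,.
\]
Now $f(\lambda t_0)$ is not real, because $f$ is injective and commutes with conjugation. So for at least one of any two consecutive values of $N$, we have $|\mathrm{Im}[(1+t_0)^af(\lambda t_0)^N]|\geq C^{-1}|f(\lambda t_0)|^N$. For large $N$ of this kind, (\ref{choice}) gives
\[
\|g\|_{L^2(s_T,1)}\geq C^{-1}e^{-\gamma Np\,\omega(\lambda t_0)/2}\,,
\]
and the ratio of the right-hand side to $\e_N^\theta$ tends to infinity. Multiplying $g$ by a small fixed constant ensures that $\|c\|_R\leq K$.
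\end{proof}

\section{Local stability estimates for radial potentials}

\subsection{Proof of Theorem \ref{Main1}}

Part i) follows from (\ref{mom}), (\ref{norms}), Lemma \ref{bilip} and Proposition \ref{upper}. Part iii) is in Lemma \ref{geom}.

For ii), let $c$ be any real sequence with $\|c\|_R\leq K$, and write $c=c^+-c^-$ with $c_j^\pm=\max(\pm c_j,0)$. The functions $A-\Sigma_{c^-}$ and $A-\Sigma_{c^+}$ are the amplitudes of two potentials $Q_1,Q_2\in\cC_Q(R,K)$, and $A_1-A_2=\Sigma_c$. By Lemma \ref{bilip} and (\ref{norms}), $\|Q_1-Q_2\|_{L^2(0,T)}\asymp\|g\|_{L^2(s_T,1)}$. Thus (\ref{new}) with $\theta>\theta_*$ would contradict Proposition \ref{lower}. \qed

\subsection{Proofs of Theorem \ref{Main2} and Corollary \ref{Cor}}

When all the $c_j$ have the same sign, (\ref{mom}) gives $\e=\frac12\sum_j|c_j|/(j+a)$. We also have $\|e^{-\mu_j\alpha}\|_{L^p(0,T)}\asymp(j+1)^{-1/p}$. Hence $\|\Sigma_c\|_{L^1(0,T)}\asymp\e$, and for every integer $J\geq0$,
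\[
\|\Sigma_c\|_{L^2(0,T)}\leq C\sum_{j\geq0}\frac{|c_j|}{\sqrt{j+1}}\leq C\e\sqrt{J+1}+CKR^{-2J}\,.
\]
We take the least $J$ with $R^{2J}\geq2+1/\e$, and apply Lemma \ref{bilip}.

For the sharpness, let $c$ have the single nonzero entry $c_j=-KR^{-2j}$, and let $j\to\infty$. Then $\e\asymp R^{-2j}/j$, and $\|\tilde Q-Q\|_{L^2(0,T)}\asymp\e\sqrt j\asymp\e\sqrt{\log(1/\e)}$.

The corollary follows because the DN maps are diagonal in spherical harmonics, and $\int_0^TQ^2\,dx=\int_{e^{-T}}^1q^2r^3\,dr$. \qed

\section{Potentials with an analytic difference}

\subsection{Statement of the problem and strategy}

In this section $W=q_1-q_2$, $V$ is the extension of $W$ by zero to $\R^d$, and $\varrho(x)=\dist(x,\partial\Omega)$ for $x\in\R^d$. We write $\|\cdot\|$ for $L^2$ norms and $\e=\|\Lambda_{q_1}-\Lambda_{q_2}\|_{H^{1/2}\to H^{-1/2}}$. Alessandrini's identity \cite{Ale} gives
\begin{equation}\label{Aless}
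\Big|\int_\Omega Wu_1u_2\,dx\Big|\leq C\e\,\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)}\qquad\text{whenever }\triangle u_i=q_iu_i\text{ in }\Omega\,.
\end{equation}

\noindent Up to an error $e^{-cN}$, the function $W$ behaves like a polynomial of degree $N$. It oscillates at frequency at most $N$ in the interior, but at frequencies up to $N^2$ near the boundary. We have to recover all of these at a cost $e^{CN}\e$. For the frequencies up to $N$, we use complex geometrical optics solutions with parameter $\tau\asymp N$, and we estimate their remainders in mean square over all directions. For the higher frequencies, we first magnify the boundary layer by a Kelvin transform.

\vskip .1in
\noindent Averaging over the complex phases is an idea of Haberman and Tataru \cite{HT}. Hilbert-Schmidt estimates also appear in recent work on uniqueness for rough coefficients \cite{CJLT,Rev}, in the second case for exponentials indexed by the transverse sphere, as here. The Kelvin transform was used in the linearized problem in \cite{DKSU}.

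\subsection{An averaged estimate}

For a unit vector $e$, let $S_e=S^{d-1}\cap e^\perp$. Fix $c_0,C_0>0$ and let $0<\ell\leq1$. We consider the following data.
\begin{itemize}
\item An open set $\cO\subset\{c_0\ell\leq|y|\leq C_0\}$, and potentials $p_1,p_2$ vanishing outside $\cO$, with $|p_i|\leq C_0\ell^2|y|^{-4}$.
\item A function $U\in L^2(\cO)$ such that $|\int_\cO Uu_1u_2|\leq\e_1\|u_1\|_{H^1(\cO)}\|u_2\|_{H^1(\cO)}$ whenever $\triangle u_i=p_iu_i$ in $\cO$.
\item For $\zeta=\tau(e+i\eta)$ with $\eta\in S_e$, harmonic functions $h_\zeta(y)=e^{\zeta\cdot y}\sum_{|\beta|\leq4}b_\beta(\zeta)y^\beta$, where the $b_\beta$ are continuous and $|b_\beta|\leq C_0\ell^{4-|\beta|}$.
\end{itemize}

\begin{lemma}\label{HS}
There are constants $K_0\geq1$ and $C$, depending only on $d,c_0,C_0$, such that for $\tau\ell\geq K_0$ and every unit vector $e$,
\[
\Big\|\int_\cO U\,h_{\tau(e+i\eta)}\,h_{-\tau(e+i\eta')}\,dy\Big\|_{L^2(S_e\times S_e,\,d\eta\,d\eta')}\leq C\ell^2\tau^{-d/2}\big\||y|^3U\big\|+Ce^{C\tau}\e_1\,.
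\]
\end{lemma}

\begin{proof}
Let $\langle y\rangle=(\ell^2+|y|^2)^{1/2}$, which is comparable to $|y|$ on $\cO$. By Sylvester and Uhlmann \cite{SU}, for $\zeta\cdot\zeta=0$ and $|\zeta|\geq1$, the operator $\triangle+2\zeta\cdot\nabla$ has a right inverse from $L^2((1+|y|^2)^{1/2}dy)$ to $L^2((1+|y|^2)^{-1/2}dy)$, of norm at most $C/|\zeta|$. We rescale by $\ell$ and conjugate by the unimodular factor $e^{i\,\mathrm{Im}\,\zeta\cdot y}$. This gives a right inverse $\mathcal G$ of $e^{-\tau e\cdot y}\triangle e^{\tau e\cdot y}$ with
\[
\|\langle y\rangle^{-1/2}\mathcal Gf\|\leq C\tau^{-1}\|\langle y\rangle^{1/2}f\|\,.
\]
We use the same $\mathcal G$ for all $\eta\in S_e$. Let $v(y,\eta)=e^{-\tau e\cdot y}h_{\tau(e+i\eta)}(y)$. Since $\langle y\rangle|p_1|\leq C/\ell$, the equation $r=\mathcal Gp_1(v+r)$ is solved by a Neumann series when $\tau\ell\geq K_0$. Then $u=e^{\tau e\cdot y}(v+r)$ solves $\triangle u=p_1u$ in $\R^d$. By Caccioppoli's inequality, $\|u\|_{H^1(\cO)}\leq Ce^{C\tau}$.

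For $g\in L^2(S_e)$, put $v_g=\int v(\cdot,\eta)g(\eta)\,d\eta$ and define $r_g$ in the same way. Writing $S_e$ as a finite union of graphs and using Plancherel's theorem in $\R^{d-2}$, we get the usual bound
\[
\Big\|\int_{S_e}g(\eta)e^{i\tau\eta\cdot y}\,d\eta\Big\|_{L^2(|y|\leq C_0)}\leq C\tau^{-(d-2)/2}\|g\|\,.
\]
On $\cO$ we have $\ell^{4-|\beta|}|y^\beta|\leq C|y|^4$. Hence $|v_g|\leq C|y|^4\|g\|$ on $\cO$, and $\||y|^{-4}v_g\|_{L^2(\cO)}\leq C\tau^{-(d-2)/2}\|g\|$. Since $r_g=\mathcal Gp_1(v_g+r_g)$, it follows that
\begin{equation}\label{op}
\|\langle y\rangle^{-1/2}r_g\|\leq C\tau^{-1}\|\langle y\rangle^{1/2}p_1v_g\|\leq C\ell^2\tau^{-d/2}\|g\|\,.
\end{equation}

We also need a pointwise bound. The function $e^{\tau e\cdot y}r_g$ solves $(\triangle-p_1)w=p_1e^{\tau e\cdot y}v_g$ in $\R^d$, and $|p_1|\leq C\tau^2$. On a ball of radius $1/\tau$, the weights $e^{\tau e\cdot y}$ and $\langle y\rangle$ vary by bounded factors. The interior elliptic estimate on such a ball gives
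\[
|r_g(y)|\leq C\tau^{d/2}\|r_g\|_{L^2(B(y,1/\tau))}+C\tau^{-2}\|p_1v_g\|_{\infty}\leq C\ell^2\langle y\rangle^{1/2}\|g\|\,.
\]
By duality, for $y\in\cO$,
\begin{equation}\label{pt}
\|v(y,\cdot)\|_{L^2(S_e)}+\|r(y,\cdot)\|_{L^2(S_e)}\leq C\big(|y|^4+\ell^2|y|^{1/2}\big)\leq C|y|^{5/2}\,.
\end{equation}

Construct $v'(y,\eta')$ and $r'(y,\eta')$ in the same way from $p_2$ and $h_{-\tau(e+i\eta')}$. The real exponentials cancel in the product of the two solutions, so
\[
\int Uvv'\,dy=O(e^{C\tau}\e_1)-\int Ur\,(v'+r')\,dy-\int Uv\,r'\,dy\,.
\]
For fixed $\eta'$, the dual form of (\ref{op}) bounds the $L^2(d\eta)$ norm of $\int Ur(v'+r')\,dy$ by
\[
C\ell^2\tau^{-d/2}\big\||y|^{1/2}U\,(v'+r')(\cdot,\eta')\big\|_{L^2(\cO)}\,.
\]
We square, integrate in $\eta'$ and use (\ref{pt}). This gives the bound $C\ell^2\tau^{-d/2}\||y|^3U\|$. The last integral is treated in the same way, with $\eta$ and $\eta'$ exchanged.
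\end{proof}

\noindent If $e$ and $\eta,\eta'\in S_e$ are uniformly distributed, the law of $\eta-\eta'$ is rotation invariant. Its length $t$ has density comparable to $t^{d-3}$ on $(0,1]$. So for any measurable function $\cF$,
\begin{equation}\label{avg}
\int_{|\xi|\leq\tau}|\cF(\xi)|^2\,\frac{d\xi}{|\xi|^2}\leq C\tau^{d-2}\int_{S^{d-1}}\iint_{S_e\times S_e}|\cF(\tau(\eta-\eta'))|^2\,d\eta\,d\eta'\,de\,.
\end{equation}

\subsection{Low frequencies and the boundary layer}

The next two lemmas hold for arbitrary potentials bounded by $K$. Their constants depend only on $\Omega$ and $K$.

\begin{lemma}\label{low}
For all sufficiently large $\tau$, we have $\|V\|_{H^{-1}(\R^d)}\leq C\tau^{-1}\|W\|+Ce^{C\tau}\e$.
\end{lemma}

\begin{proof}
Translate $\Omega$ so that $\dist(0,\Omega)=1$. Apply Lemma \ref{HS} with $\ell=1$, $\cO=\Omega$, $p_i=q_i$, $U=W$ and $h_\zeta=e^{\zeta\cdot y}$. Then (\ref{avg}), with $\cF(\xi)=\hat V(-\xi)$, bounds the contribution of $|\xi|\leq\tau$. The contribution of $|\xi|>\tau$ is at most $C\tau^{-1}\|W\|$ by Plancherel's theorem.
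\end{proof}

\noindent Fix a real radial function $\varphi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\leq1$. With $D=-i\nabla$, put $\Pi_\lambda=\varphi(D/\lambda)-\varphi(2D/\lambda)$.

\begin{lemma}\label{layer}
There are $c_1,\ell_0>0$ and $K_1\geq1$ such that for $\ell\leq\ell_0$ and $\lambda\ell^2\geq K_1$,
\[
\|\Pi_\lambda V\|_{L^2(\varrho\leq c_1\ell)}\leq C\ell^2\|W\|+Ce^{C\lambda\ell}\e\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the Kelvin transform.} Since $\Omega$ is Lipschitz, there are $c_1,\ell_0\in(0,1)$ with the following property. For $x_0\in\partial\Omega$ and $\ell\leq\ell_0$, there is a point $x_*$ with $|x_*-x_0|\leq\ell$ and $\dist(x_*,\Omega)\geq8c_1\ell$. Put
\[
y=\ell\,\frac{x-x_*}{|x-x_*|^2}\,,\qquad \cO=y(\Omega)\,,\qquad p_i=\ell^2|y|^{-4}q_i\,,\qquad U=|y|^{-4}W\,.
\]
Then $\cO\subset\{c_0\ell\leq|y|\leq C_0\}$ with uniform constants, and $dx=\ell^d|y|^{-2d}dy$. If $u(x)=|y|^{d-2}\tilde u(y)$, then $\triangle_xu=\ell^{-2}|y|^{d+2}\triangle_y\tilde u$. So $\triangle u=q_iu$ if and only if $\triangle\tilde u=p_i\tilde u$. Moreover,
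\[
\int_\Omega Wu_1u_2\,dx=\ell^d\int_\cO U\tilde u_1\tilde u_2\,dy\,,\qquad \big\||y|^3U\big\|_{L^2(\cO)}=\ell^{-d/2}\|wW\|_{L^2(\Omega)}\,,
\]
where $w=|y|^{d-1}\leq C(1+|x-x_0|/\ell)^{1-d}$ on $\Omega$. By (\ref{Aless}), we may take $\e_1=C\ell^{-C}\e$.

Let $\tau=C_2\lambda\ell$, where the constant $C_2\geq1$ is fixed in Step 3. Taking $K_1\geq K_0$, we have $\tau\ell\geq K_0$. In particular, negative powers of $\ell$ can be absorbed in $e^{C\tau}$.

\emph{Step 2: the choice of harmonic functions.} A direct computation gives
\[
\ell\,\partial_{x_j}\big(|y|^{d-2}\tilde u\big)=|y|^{d-2}Z_j\tilde u\,,\qquad Z_j=|y|^2\partial_{y_j}-2y_j\,y\cdot\nabla_y-(d-2)y_j\,.
\]
So the operators $Z_j$ preserve harmonicity. The function $h^{jk}_\zeta=\tau^{-2}Z_jZ_ke^{\zeta\cdot y}$ has the form required in Lemma \ref{HS}. Indeed, it involves only the monomials with $2\leq|\beta|\leq4$, and $|b_\beta|\leq C\tau^{|\beta|-4}\leq C\ell^{4-|\beta|}$. Define
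\[
\cF(\xi)=\lambda^{-4}\int_\Omega W\,\triangle_x^2\big(|y|^{2d-4}e^{i\xi\cdot y}\big)\,dx\,.
\]
For harmonic functions $f_1,f_2$ of $x$, we have $\triangle^2(f_1f_2)=4\sum_{j,k}\partial_j\partial_kf_1\,\partial_j\partial_kf_2$. Applying this to functions of the form $|y|^{d-2}e^{\zeta\cdot y}$, we get
\[
\cF(\tau(\eta-\eta'))=4C_2^4\,\ell^d\sum_{j,k}\int_\cO U\,h^{jk}_{\tau(e+i\eta)}\,h^{jk}_{-\tau(e+i\eta')}\,dy\,.
\]
Lemma \ref{HS} and (\ref{avg}) now give
\begin{equation}\label{Fest}
\|\cF\|_{L^2(|\xi|\leq\tau)}\leq C\ell^{2+d/2}\|wW\|+Ce^{C\tau}\e\,.
\end{equation}
For $|\xi|\geq\tau$ we use the trivial bound $|\cF(\xi)|\leq C(|\xi|/\tau)^4\|W\|$, which holds because $\partial_x^\beta y=O(\ell^{-|\beta|})$ on $\Omega$.

\emph{Step 3: testing.} Let $B=B(x_0,2c_1\ell)$ and let $f\in L^2(B)$ have norm $1$. Put $F=\lambda^4|D|^{-4}\Pi_\lambda f$, so that $\|F\|\leq C$ and
\[
\int f\,\Pi_\lambda V\,dx=\lambda^{-4}\int_\Omega W\triangle^2F\,dx\,.
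\]
Let $\chi$ be a smooth cutoff at scale $\ell$, equal to $1$ on $2B$ and supported in $3B$. The function $F$ is the convolution of $f$ with a Schwartz kernel at scale $1/\lambda$. So replacing $F$ by $\chi F$ produces an error $O(\tau^{-m})\|W\|$ for every $m$.

On $3B$ we have $|y|\asymp1$. Write $\chi F=|y|^{2d-4}\Theta(y)$, so that $\|\Theta\|_{L^2(dy)}\leq C\ell^{-d/2}$. By Fourier inversion in $y$,
\[
\lambda^{-4}\int_\Omega W\triangle^2(\chi F)\,dx=(2\pi)^{-d}\int\hat\Theta(\xi)\,\cF(\xi)\,d\xi\,.
\]
By (\ref{Fest}), the region $|\xi|\leq\tau$ contributes at most $C\ell^2\|wW\|+Ce^{C\tau}\e$.

To treat $|\xi|\geq\tau$, write $F$ as a superposition of the waves $e^{i\nu\cdot x}$, $|\nu|\leq2\lambda$. We have $\|\hat F\|_{L^1}\leq C\lambda^{d/2}\leq C\tau^d$. On $y(3B)$, all the $y$-derivatives of $\nu\cdot x(y)$ are $O(\lambda\ell)$. We fix $C_2$ so that its gradient is at most $\tau/2$. The phase $\nu\cdot x(y)-\xi\cdot y$ is then non-stationary, and integration by parts gives $\hat\Theta(\xi)=O(|\xi|^{-m})$ for $|\xi|\geq\tau$ and every $m$. Altogether,
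\[
\|\Pi_\lambda V\|_{L^2(B)}\leq C\ell^2\|wW\|+C_m\tau^{-m}\|W\|+Ce^{C\tau}\e\,.
\]

\emph{Step 4: summation.} Let $x_0$ run through a maximal $c_1\ell$-separated subset of $\partial\Omega$. The corresponding balls $B$ cover $\{\varrho\leq c_1\ell\}$, and there are $O(\ell^{-d})$ of them. The sum of the weights $w^2$ is bounded on $\Omega$, because $2d-2>d$. We square the last inequality and sum it, using $\tau^{-1}\leq\ell$ and taking $m\geq2+d/2$.
\end{proof}

\subsection{Proof of Theorem \ref{Main3}}

Analyticity enters only through the following inequalities of Bernstein and Markov type.

\begin{lemma}\label{BM}
There are $c,C>0$ such that for all integers $N\geq1$ and all $t>0$, with $X=\|W\|+e^{-cN}$,
\[
\|\sqrt\varrho\,\nabla W\|_{L^2(\Omega)}\leq CNX\,,\qquad \|V\|_{L^2(\varrho\leq t)}\leq CN\sqrt t\,X\,.
\]
If $W$ is a polynomial of degree at most $N$, these hold with $X=\|W\|$ and $C=C(\Omega)$.
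\end{lemma}

\begin{proof}
For a polynomial $P$ of degree at most $N$ on $[0,s_0]$, the Legendre expansion gives
\[
\int_0^{s_0}s(s_0-s)|P'|^2\,ds\leq N(N+1)\|P\|^2\,,\qquad \sup_{[0,s_0]}|P|^2\leq\frac{(N+1)^2}{s_0}\|P\|^2\,.
\]
On a segment of length $s_0$ in $\overline\Omega$, the function $W$ is holomorphic and bounded in a fixed complex neighbourhood. So it lies within $Ce^{-cN}$, in $C^1$ norm, of a polynomial of degree $N$. The two inequalities therefore hold for $W$ on the segment, with $\|P\|$ replaced by $\|W\|_{L^2(0,s_0)}+Ce^{-cN}$.

Near a boundary point, $\Omega$ lies above a Lipschitz graph. Hence there are $d$ independent directions $e$ such that $(x,s)\mapsto x+se$, with $x$ in a patch of $\partial\Omega$ and $0<s<s_0$, is a bi-Lipschitz map into $\Omega$ with $\varrho(x+se)\asymp s$. We integrate the one-dimensional inequalities over $x$, keeping only $s\leq s_0/2$ on the left. Finitely many patches cover a neighbourhood of the boundary. On the rest of $\Omega$ we argue in the same way with short segments parallel to the axes.
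\end{proof}

\noindent Let $\chi_t$ be a cutoff equal to $0$ for $\varrho\leq t/2$ and to $1$ for $\varrho\geq t$, with $0\leq\chi_t\leq1$ and $|\nabla\chi_t|\leq C/t$. By Lemma \ref{BM}, $\chi_tV\in H^1(\R^d)$ and
\begin{equation}\label{cut}
\|\nabla(\chi_tV)\|\leq CNt^{-1/2}X\,,\qquad \|(1-\chi_t)V\|\leq C\min(1,N\sqrt t)\,X\,.
\end{equation}
Let $N$ be a power of $2$ and let $L$ be a large constant. We decompose
\[
V=\varphi\Big(\frac D{LN}\Big)V+\sum_{\lambda}\Pi_\lambda V+\Big(1-\varphi\Big(\frac D{LN^2}\Big)\Big)V\,,
\]
where $\lambda$ runs through $2LN,4LN,\dots,LN^2$. Below, $C$ is independent of $L$ and $N$, and $C_L$ is independent of $N$.

\emph{Low frequencies.} By Lemma \ref{low} with $\tau=L^2N$, the first term has norm at most
\[
CLN\|V\|_{H^{-1}}\leq CL^{-1}X+C_Le^{C_LN}\e\,.
\]

\emph{High frequencies.} By (\ref{cut}) with $t=(LN^2)^{-1}$, the last term has norm at most
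\[
C(LN^2)^{-1}\|\nabla(\chi_tV)\|+C\|(1-\chi_t)V\|\leq CL^{-1/2}X\,.
\]

\emph{Intermediate frequencies.} For each $\lambda$ in the sum, put $\ell=\sqrt{K_1L}\,N/\lambda$. Then $\lambda\ell^2\geq K_1$, and $\ell\leq\sqrt{K_1/L}\leq\ell_0$ if $L$ is large. Lemma \ref{layer} gives
\[
\|\Pi_\lambda V\|_{L^2(\varrho\leq c_1\ell)}\leq C\ell^2X+Ce^{C_LN}\e\,.
\]
Outside the layer, we use (\ref{cut}) with $t=c_1\ell/2$. The function $(1-\chi_t)V$ is supported at distance at least $c_1\ell/2$ from $\{\varrho\geq c_1\ell\}$, so the decay of the kernel of $\Pi_\lambda$ gives
\[
\|\Pi_\lambda V\|_{L^2(\varrho\geq c_1\ell)}\leq\frac C\lambda\|\nabla(\chi_tV)\|+\frac C{\lambda\ell}\|(1-\chi_t)V\|\leq C\Big(\frac N{\lambda\sqrt\ell}+\frac1{\lambda\ell}\Big)X\leq C\sqrt\ell\,X\,.
\]
The numbers $\ell$ form a geometric sequence bounded by $\sqrt{K_1/L}$, with $\log_2N$ terms. So the sum over $\lambda$ has norm at most $CL^{-1/4}X+C_Le^{C_LN}\e$.

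\vskip .1in
\noindent We now fix $L$ so large that the total coefficient of $X$ is at most $\frac12$. This gives
\begin{equation}\label{final}
\|W\|\leq\tfrac12X+Ce^{CN}\e
\end{equation}
for every power $N$ of $2$. In the polynomial case $X=\|W\|$, and the claim follows by rounding the degree up to a power of $2$.

In the analytic case, (\ref{final}) gives $\|W\|\leq e^{-cN}+2Ce^{CN}\e$. If $\e=0$, we let $N\to\infty$. For small $\e>0$, we take the largest power $N$ of $2$ with $(C+c)N\leq\log(1/\e)$, and obtain $\|W\|\leq C'\e^{c/(2C+2c)}$. For the remaining values of $\e$ this bound is trivial. Finally, $\nabla W$ is bounded by Cauchy's estimates and $\Omega$ has the cone property. Hence $\|W\|_{L^\infty(\Omega)}\leq C\|W\|^{2/(d+2)}$, and the proof is complete. \qed

\section{Two examples: the role of the hypotheses}\label{Examples}

\subsection{The radial estimates are necessarily local}

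Let $d\geq4$, $\delta=3-d$ and $Q=0$, so that $\mu_0=3-d<0$. Take $c=(-\eta,0,0,\dots)$ with $\eta>0$. Then $\e=\eta$ and
\[
\tilde M(-\kappa^2)=-\kappa+\frac{\eta}{2\kappa+\mu_0}\,.
\]
Thus $-\mu_0^2/4$ is a Dirichlet eigenvalue for $\tilde Q$, whatever the value of $\eta$. A normalized eigenfunction $u$ satisfies
\[
\|u'\|^2+\frac{\mu_0^2}4\leq\|\tilde Q\|_{L^2(0,\infty)}\|u\|_{L^4}^2\leq C\|\tilde Q\|_{L^2(0,\infty)}\|u'\|^{1/2}\,.
\]
So $\|\tilde Q-Q\|_{L^2(0,\infty)}$ stays bounded away from zero as $\e\to0$.

\subsection{Gevrey regularity is not enough}

This example adapts a construction of Mandache \cite{Man}. Let $\Omega$ be the unit ball, let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and let $s>1$. Choose a nonzero real function $\chi$ of Gevrey class $s$, independent of $\vartheta$, with compact support in $\{|x|<\frac12\}\setminus\{x_1=x_2=0\}$. Put
\[
q_\pm=\pm e^{-C_1n^{1/s}}\chi\cos(n\vartheta)\,.
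\]
Cauchy's estimates at radius comparable to $n^{1/s-1}$ show that, for $C_1$ large, these potentials are bounded in a fixed Gevrey norm of order $s$, uniformly in $n$. They also tend to zero uniformly, so the Dirichlet problems are uniformly well posed for large $n$.

The rotation by $\pi/n$ exchanges $q_+$ and $q_-$, so it anticommutes with $\Lambda_{q_+}-\Lambda_{q_-}$. Hence the matrix elements of this operator between spherical harmonics of degree less than $n/2$ vanish. Boundary data orthogonal to these harmonics produce solutions of size $O(2^{-n/2})$ in $L^2(|x|<\frac12)$. By Alessandrini's identity,
\[
\|\Lambda_{q_+}-\Lambda_{q_-}\|_{H^{1/2}\to H^{-1/2}}\leq C2^{-n/2}\,,\qquad\text{whereas}\qquad \|q_+-q_-\|_{L^\infty}\asymp e^{-C_1n^{1/s}}\,.
\]
No H\"older estimate is compatible with these two bounds.

\end{document}
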